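\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Lb}{\bar{L}}
\newcommand{\eh}{\hat{e}}

\begin{document}

\title{\bf A Sharp Charge Threshold for Perfect Fluid Collapse to
Extremal Black Holes in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Reissner-Nordstr\"om-de Sitter black holes can be
produced in finite time by the spherical collapse of a perfect fluid
with pressure and a fixed charge-to-mass ratio $k$. Polytropes with
$\gamma=4/3,\,5/3$ and the degenerate Fermi gas are included. Smooth
solutions of the Einstein-Maxwell-Euler equations are joined to the
static exterior and their apparent horizons are examined. Every
non-degenerate black hole with positive charge forms for every $k>0$.
An extremal (cold) black hole of radius $a$ forms if and only if
$k^2>(1-2\Lambda a^2)/(1-\Lambda a^2)$. The necessity of this
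condition holds for general matter and comes from a sharp quasi-local
mass-charge inequality. Thus the third law, known at $\Lambda=0$ for
matter whose charge does not exceed its mass, fails for every
$\Lambda>0$, and it survives exactly up to a critical radius. For
$\Lambda=0$, the construction carries a recent result for dust over to
fluids with pressure.
\end{abstract}

{\bf Keywords}: Charged Perfect Fluid, Extremal Black Holes, Third
Law, Cosmological Constant.\\\\
{\bf PACS numbers:} 04.20.-q, 04.40.Nr, 04.70.Bw

\section{Introduction}

A charged spherical body in a universe with cosmological constant
$\Lambda>0$ has the Reissner-Nordstr\"om-de Sitter (RNdS) spacetime as
its exterior. When the body collapses, one expects a black hole of
this family to be left behind. The family contains extremal members,
called \emph{cold} black holes \cite{Romans}, in which the inner and
outer horizons merge and the surface gravity is zero. According to the
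\emph{third law} of black hole mechanics \cite{BCH,Israel}, such a
state cannot be reached in finite time. Whether this is true depends
on the matter, and it is a basic problem to find out for which matter
it holds.

The study of collapse began with the dust model of Oppenheimer and
Snyder \cite{OS}. Misner and Sharp \cite{MS} added pressure and
Bekenstein \cite{Bek} added charge. Ori \cite{Ori} and Krasi\'nski and
Bolejko \cite{KB} examined shell crossing in charged dust. A
cosmological constant was included by Markovic and Shapiro \cite{MSh}
for neutral dust and by Gon\c{c}alves \cite{Gon} for charged dust.

Sharif and Abbas \cite{SA} considered a charged perfect fluid with
$\Lambda>0$. They matched a geodesic interior of constant pressure to
the RNdS exterior and found two, one or no apparent horizons according
to the mass. Their Maxwell equations leave out the area factor in
Gauss's law, and their conservation law leaves out the Lorentz force.
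We therefore take up their problem but do not use their interior
solution.

Kehle and Unger \cite{KU1,KU2} disproved the third law at $\Lambda=0$
for a charged scalar field and for charged Vlasov matter. The first of
these results was obtained by gluing solutions along a null cone.
Marin \cite{Marin} and Gadioux et al.\ \cite{GRS} studied the scalar
field construction with $\Lambda\neq0$. Bounds on the scalar charge
needed at $\Lambda=0$ were given in \cite{Sch,Thr}. Tapia del Moral
\cite{Tap} produced extremal Schwarzschild-de Sitter black holes from
a neutral scalar field.

In the other direction, Reall \cite{Reall} proved that an extremal
Reissner-Nordstr\"om black hole cannot form in finite time if the
matter obeys the local mass-charge inequality of Gibbons and Hull
\cite{GH}. For particles of charge-to-mass ratio $k$, this means
$|k|\leq1$. McSharry and Reall \cite{MR} treated supersymmetric black
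holes with $\Lambda\leq0$. Very recently, Kehle and Melo de Oliveira
\cite{KM} gave a proof without spinors in spherical symmetry and
extended it to a strong form of asymptotic extremality. They also
showed that dust with any $|k|>1$ does form extremal black holes when
$\Lambda=0$.

As far as we know, the corresponding threshold for $\Lambda>0$ has not
been found, and no counterexample to the third law has been built from
a perfect fluid with pressure. This paper has two objectives:
\begin{itemize}
\item To construct smooth charged perfect fluid solutions which
collapse to a prescribed RNdS black hole.
\item To find the exact condition on the charge-to-mass ratio under
which that black hole can be extremal.
\end{itemize}
The answer is expressed by the function
\begin{equation}\label{kstar}
k_*(r)=\sqrt{\frac{1-2\Lambda r^2}{1-\Lambda r^2}},\qquad
2\Lambda r^2<1 .
\end{equation}
We prove that a cold black hole of radius $a$ is formed by a fluid of
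ratio $k>0$ if and only if $k>k_*(a)$. Non-degenerate black holes are
subject to no such restriction.

The paper is arranged as follows. Section \textbf{2} describes the
exterior and the junction conditions. In section \textbf{3}, we solve
the field equations near an outgoing null cone. Section \textbf{4}
contains the three results on horizons and their proofs, and section
\textbf{5} discusses them.

We work with $G=c=1$, Gaussian units for charge and signature
$(-,+,+,+)$. Below, the letter $c$ denotes the speed of sound. All
fields are smooth and spherically symmetric, there is no magnetic
charge, and $\Lambda\geq0$. For a causal vector $X$ we write
$|X|=\sqrt{-g(X,X)}$.

\section{Junction Conditions}

For the interior we use affine-null coordinates \cite{Win},
\begin{equation}\label{int}
ds_-^2=-Vdu^2-2\,du\,d\lambda+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
where $V$ and $r$ depend on $u$ and $\lambda$. The surfaces of
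constant $u$ are outgoing null cones with affine parameter $\lambda$.
The future directed null vectors
\begin{equation}
L=\partial_\lambda,\qquad \Lb=2\partial_u-V\partial_\lambda
\end{equation}
satisfy $g(L,\Lb)=-2$. We put
\begin{equation}\label{AB}
A=Lr,\qquad B=-r\Lb r,\qquad N=g(\nabla r,\nabla r)=\frac{AB}{r}.
\end{equation}
A sphere with $B>0$ is untrapped, marginally trapped or trapped
according as $A$ is positive, zero or negative. The charge $Q$ is
defined by writing the radial electric field as $Q/r^2$, and the mass
$M$ by
\begin{equation}\label{N}
N=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2 .
\end{equation}
The derivative of $rN$ with respect to $r$, at fixed $M$ and $Q$, is
\begin{equation}\label{W}
W(r,Q)=1-\frac{Q^2}{r^2}-\Lambda r^2=\frac{Q_e(r)^2-Q^2}{r^2},\qquad
Q_e(r)=r\sqrt{1-\Lambda r^2}.
\end{equation}
The function $Q_e$ increases for $2\Lambda r^2<1$, where
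\begin{equation}\label{Qe}
\Big(\frac{dQ_e}{dr}\Big)^2=(1-2\Lambda r^2)\,k_*(r)^2 .
\end{equation}

The exterior is the RNdS spacetime
\begin{equation}\label{ext}
ds_+^2=-Ndv^2+2\,dv\,dr+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
\end{equation}
with constant $M$ and $Q$. By a black hole we mean a root $r_h$ of $N$
with a static region $N>0$ just outside it. This leaves out the Nariai
and ultracold limits. We label the black hole by $(r_h,Q)$. Its
surface gravity is $W(r_h,Q)/2r_h$, and it is \emph{non-degenerate} if
this is positive. Otherwise it is \emph{cold}. In that case $r_h=a$
with $2\Lambda a^2<1$, and
\begin{equation}\label{cold}
|Q|=Q_e(a),\qquad M=M_e(Q):=a-\frac{2\Lambda}{3}a^3 .
\end{equation}
The metric function of a cold black hole factorizes as
\begin{equation}\label{Ne}
N_e(r,a)=\Big(1-\frac ar\Big)^2
\Big[1-\frac{\Lambda}{3}(r^2+2ar+3a^2)\Big].
\end{equation}

We say that a black hole is \emph{formed by collapse} if there is a
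smooth solution containing a spacelike hypersurface
$\Sigma\cong\mathbb{R}^3$ with the following properties. The matter
has compact support on $\Sigma$, and the spheres of $\Sigma$ are
untrapped from the center out to the static exterior. The hypersurface
lies outside the event horizon. After a finite advanced time, its
future domain of dependence contains the horizon and exterior of the
given black hole exactly.

Our interior solutions will be defined on strips $|u-u_1|<u_0$,
$0\leq\lambda\leq\lambda_1$. They obey $r_{\lambda\lambda}\leq0$ and
contain no matter near $\lambda=\lambda_1$. Near $\lambda=0$ they are
de Sitter space, with $r=\lambda$ and $V=1-\Lambda\lambda^2/3$. To join
such a solution to the black hole $(r_h,Q_h)$, we impose two conditions
on the cone $u=u_1$:
\begin{enumerate}
\item The ingoing expansion is negative,
\begin{equation}\label{J1}
B>0\qquad(0<\lambda\leq\lambda_1).
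\end{equation}
\item The last sphere has the values
\begin{equation}\label{J2}
A=0,\qquad r=r_h,\qquad Q=Q_h\qquad(\lambda=\lambda_1).
\end{equation}
\end{enumerate}
These conditions imply that the black hole is formed by collapse. The
argument is that of \cite{KU1}, and runs as follows.

Equation (\ref{J2}) gives $N=0$, so $M$ has the required value. By
Birkhoff's theorem and $B>0$, the empty region near the last sphere is
isometric to a part of (\ref{ext}) near the future horizon. We choose
an ingoing cone $v=v_1$ in this region and attach the RNdS spacetime
for $v\geq v_1$. The two metrics agree on an open set, so the junction
is smooth and carries no surface layer.

The cone $u=u_1$ continues as $r=r_h$ for all $v\geq v_1$. Nearby
cones with $u<u_1$ enter the static region and go on to infinity,
through the cosmological horizon if $\Lambda>0$. Since $u$ cannot
decrease along a future directed causal curve, $u=u_1$ is the event
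horizon. For small $u_0$ we have $B>0$ in the strip away from the
center. The cones $u<u_1$ have $A>0$ at their outer end, and hence
everywhere because $r_{\lambda\lambda}\leq0$.

Finally, consider $u=u_1-s(\lambda)$ with $0<s<u_0$. This hypersurface
is spacelike if $s'>0$ and $Vs'<2$. We take $s'=1/V$ on a short
interval next to the center, where it is then a static slice of de
Sitter space, and make $s'$ sufficiently small afterwards. Continuing
it to infinity as a spacelike hypersurface of the RNdS spacetime,
through the future cosmological horizon if $\Lambda>0$, gives
$\Sigma$.

\section{Solution of the Field Equations}

The Einstein-Maxwell equations are
\begin{equation}\label{EM}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi(T_{\mu\nu}+T^{(em)}_{\mu\nu}),
\qquad \nabla_\nu F^{\mu\nu}=4\pi J^\mu .
\end{equation}
The mixed components of $T^{(em)}$ are
$(Q^2/8\pi r^4)\,{\rm diag}(-1,-1,1,1)$, and the Maxwell equations
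reduce to
\begin{equation}\label{Max}
LQ=-4\pi r^2g(J,L),\qquad \Lb Q=4\pi r^2g(J,\Lb).
\end{equation}
For the metric (\ref{int}) we have $\nabla_LL=\nabla_L\Lb=0$,
$\nabla_{\Lb}L=V_\lambda L$ and
\begin{gather}
G(L,L)=-\frac2r\,r_{\lambda\lambda},\qquad
G(L,\Lb)=\frac{2}{r^2}\big[1+(r\Lb r)_\lambda\big],\nonumber\\
G^\theta{}_\theta=\frac12V_{\lambda\lambda}-\frac1r(\Lb r)_\lambda .
\label{Gcomp}
\end{gather}

The fluid has
\begin{equation}
T_{\mu\nu}=(\rho+p)U_\mu U_\nu+p\,g_{\mu\nu},\qquad J^\mu=knU^\mu ,
\end{equation}
where $n$ is the rest mass density and $k>0$ is a constant. Negative
charges are covered by reversing the sign of $k$. The equation of
state is barotropic, with $d\rho=h\,dn$, $h=(\rho+p)/n$ and
$c^2=dp/d\rho$. To deal with the edge of the fluid we use a variable
of Makino type \cite{Mak,Ren}, defined by $dw=c\,dn/n$ and $w=0$ at
$n=0$. Then
\begin{equation}\label{thermo}
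\frac{dh}{dw}=ch,\qquad c\,\frac{dn}{dw}=n .
\end{equation}
\emph{We assume that $n,h,c$ extend to smooth functions of
$w\in\mathbb{R}$ with $h>0$, $|c|<1$, $h(0)=1$ and $n=w^jn_1(w)$, where
$j$ is a positive integer and $n_1>0$.} In particular $c$, $\rho$ and
$p$ vanish at $w=0$. This holds for the polytropes $p\propto n^\gamma$,
$\rho=n+p/(\gamma-1)$ with $\gamma=1+2/j$, $j\geq2$, and any positive
polytropic constant. Indeed, for these
\begin{equation*}
h=\cosh^2\frac{w}{\sqrt{2j}},\qquad
c=\sqrt{\frac2j}\tanh\frac{w}{\sqrt{2j}},\qquad
n\propto\sinh^j\frac{w}{\sqrt{2j}} .
\end{equation*}
It also holds for the ideal degenerate Fermi gas, where
$h=\cosh(w/\sqrt3)$, $c=\tanh(w/\sqrt3)/\sqrt3$ and
$n\propto\sinh^3(w/\sqrt3)$.

We shall need the quantity
\begin{equation}\label{Theta}
\Theta=\frac{\rho^2-p^2}{n^2},
\end{equation}
which tends to $1$ as $n\to0$. Since $0\leq p\leq\rho$ and
\begin{equation*}
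\frac{d(\rho^2-p^2)}{dn}=2h(\rho-c^2p)\geq\frac{2(\rho^2-p^2)}{n},
\end{equation*}
$\Theta$ is non-decreasing in $n$. Hence $\Theta\geq1$.

We write the velocity and the unit radial vector orthogonal to it as
\begin{equation}
U=\frac12(z^{-1}L+z\Lb),\qquad \eh=\frac12(z^{-1}L-z\Lb),\qquad
z=\exp\chi .
\end{equation}
Equations (\ref{EM})-(\ref{Gcomp}) then give
\begin{align}
r_{\lambda\lambda}&=-4\pi r\,nh\,z^2,\label{e1}\\
Q_\lambda&=4\pi kr^2nz,\label{e2}\\
B_\lambda&=W(r,Q)-4\pi r^2(\rho-p),\label{e3}\\
\frac12V_{\lambda\lambda}&=8\pi p+\frac{Q^2}{r^4}-\Lambda
-\frac1r\Big(\frac Br\Big)_\lambda .\label{e4}
\end{align}
The radial acceleration of the fluid is $zV_\lambda/2-U\chi$ and its
radial expansion is $-zV_\lambda/2-\eh\chi$. The Euler equation,
including the Lorentz force, and the conservation law
$\nabla_\mu(nU^\mu)=0$ therefore become
\begin{align}
U\chi-c\,\eh w&=\frac z2V_\lambda-\frac{kQ}{hr^2},\label{f1}\\
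Uw-c\,\eh\chi&=c\Big(\frac z2V_\lambda-\frac{A}{rz}
+\frac{zB}{r^2}\Big).\label{f2}
\end{align}

We now establish the following extension property.

\emph{Suppose that a solution is given for $\lambda\leq\lambda_0$ and
$u$ near $u_1$, and is empty near $\lambda=\lambda_0$. On $u=u_1$,
prescribe smooth $\chi$ and $w\geq0$ on $[\lambda_0,\lambda_1]$, with
$w$ supported in the open interval, such that the solution of
Eq.(\ref{e1}) has $r>0$. Then the solution extends smoothly to
$\lambda\leq\lambda_1$ for $u$ near $u_1$, takes these data, and is
empty near $\lambda=\lambda_1$.}

Let $u_1=0$, and treat $B$ for the moment as an independent unknown.
Put $y=(r,A,Q,B,V,V_\lambda)$ and $R=(R_+,R_-)$ with $R_\pm=\chi\pm w$.
The sum and difference of Eqs.(\ref{f1}) and (\ref{f2}) are equations
for $(U\mp c\eh)R_\pm$. The coefficient of $\partial_u$ in
$U\mp c\eh$ is $(1\pm c)z>0$. Thus Eqs.(\ref{e1})-(\ref{f2}) have the
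form
\begin{equation}\label{sys}
\partial_\lambda y={\cal F}(y,R),\qquad
\partial_uR_\pm+\omega_\pm(y,R)\,\partial_\lambda R_\pm
=\sigma_\pm(y,R),
\end{equation}
with coefficients that are smooth for $r>0$. We multiply $\omega_\pm$
and $\sigma_\pm$ by a cutoff $\xi(\lambda)$ which is supported in
$(\lambda_0,\lambda_1)$ and equals $1$ near the initial support of $w$.
Characteristics then cannot leave the interval.

Let $R^0$ be the initial data, taken independent of $u$. Given $R^m$,
solve the first equation in (\ref{sys}) for $y^m$, with the known
values at $\lambda_0$. Then obtain $R^{m+1}$ from the second equation,
with coefficients evaluated at $(y^m,R^m)$. Write $\|\cdot\|_s$ for the
$C^s$ norm in $\lambda$ at fixed $u$. While $|u|$ and $\|R^m-R^0\|_0$
are small, $y^m$ exists on the whole interval with $r$ bounded below.
It depends on $R^m$ in a Lipschitz manner in $\|\cdot\|_0$, and
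$\|y^m\|_{s+1}$ is bounded in terms of $\|R^m\|_s$. Integration along
characteristics gives $\|R^{m+1}-R^0\|_0\leq C|u|$ and
\begin{equation*}
\|R^{m+1}\|_1\leq C+C\Big|\int_0^u(1+\|R^m\|_1)(1+\|R^{m+1}\|_1)\,du
\Big| .
\end{equation*}
These bounds close, uniformly in $m$, on some interval $|u|<u_0$. On
this interval we also have
\begin{gather*}
\|R^{m+1}-R^m\|_0\leq C\Big|\int_0^u\|R^m-R^{m-1}\|_0\,du\Big|,\\
\|R^{m+1}\|_s\leq C_s+C_s\Big|\int_0^u(\|R^m\|_s+\|R^{m+1}\|_s)\,du
\Big|\qquad(s\geq2),
\end{gather*}
where $C_s$ depends only on the data and on the bounds of order $s-1$.
The iterates therefore converge uniformly and are bounded in every
$C^s$. The limit solves the cut off system, and the equations show that
it is smooth in $u$ as well.

At $w=0$ we have $\omega_+=\omega_-$ and $\sigma_+=\sigma_-$. Hence
$\partial_uw+\frac12\xi(\omega_++\omega_-)\partial_\lambda w$ is a
smooth multiple of $w$. It follows that $w\geq0$ and that, for small
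$u_0$, its support stays where $\xi=1$. The cutoff thus affects only
the value of $\chi$ in empty space, which has no physical meaning.

It remains to recover all the field equations. Let $E=B+r\Lb r$, and
let ${\cal E}_{\mu\nu}$ be the left side minus the right side of the
Einstein equations. From Eqs.(\ref{Gcomp}), (\ref{e1}), (\ref{e3}) and
(\ref{e4}),
\begin{equation*}
{\cal E}(L,L)=0,\qquad {\cal E}(L,\Lb)=\frac{2E_\lambda}{r^2},\qquad
{\cal E}^\theta{}_\theta=-\frac1r\Big(\frac Er\Big)_\lambda .
\end{equation*}
Equation (\ref{f2}) gives $\nabla_\mu(nU^\mu)=nzE/r^2$, and
Eq.(\ref{f1}) gives
\begin{equation}\label{div}
\nabla^\mu(T_{\mu\nu}+T^{(em)}_{\mu\nu})
=\frac{nhzE}{r^2}U_\nu+\frac{knQ}{r^2}\eh_\nu
-\frac{Q\nabla_\nu Q}{4\pi r^4}.
\end{equation}
By Eq.(\ref{e2}), the last two terms cancel on contraction with $L$.
The $L$ component of the Bianchi identity is therefore
\begin{equation}
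E_{\lambda\lambda}-2A\Big(\frac Er\Big)_\lambda+8\pi nhz^2E=0 .
\end{equation}
Since $E=0$ near $\lambda_0$, it vanishes everywhere. Rest mass is then
conserved, and using $[L,\Lb]=-V_\lambda L$ we get
$\partial_\lambda(\Lb Q+4\pi kr^2n/z)=0$. This yields the second
equation in (\ref{Max}), so the right side of Eq.(\ref{div}) is zero.
The $\Lb$ component of the Bianchi identity now reads
$\partial_\lambda[r^2{\cal E}(\Lb,\Lb)]=0$. Hence ${\cal E}=0$, and the
extension property is proved.

It is convenient to prescribe $r$ and $Q$ on the cone and to read off
the fluid variables. By a \emph{pulse} we mean functions $r>0$ and $Q$
on an interval $[0,\ell]$ such that $r'(0)>0$ and
\begin{equation}\label{pulse}
-r''=\zeta^j\alpha,\qquad Q'=\zeta^j\beta .
\end{equation}
Here a prime denotes $d/d\lambda$, the functions $\alpha,\beta$ are
smooth and positive, and $\zeta\geq0$ is smooth with support in
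$(0,\ell)$. Equations (\ref{e1}) and (\ref{e2}) are satisfied if
\begin{equation}\label{D}
\frac{4\pi r^2n}{h}=D:=\frac{\zeta^j\beta^2}{k^2r\alpha},\qquad
z=\frac{kr\alpha}{h\beta}.
\end{equation}
The function $(n/h)^{1/j}=w(n_1/h)^{1/j}$ has a smooth inverse near
$w=0$. So, when $D/r^2$ is small, Eq.(\ref{D}) defines smooth data $w$
and $\chi$. Equation (\ref{e3}) becomes
\begin{equation}\label{Bp}
B'=W(r,Q)-\Theta D .
\end{equation}

Suppose that a cone with $A,B>0$ ends in an empty region with charge
$Q_0$ and metric function $N_0(r)$. It can be continued without matter
to larger radii. Along this continuation $A$ is constant and
$B=rN_0/A$ stays positive as long as $N_0>0$. A pulse with $Q(0)=Q_0$
can be attached when the radius reaches $r(0)$. The slopes are matched
by an affine change of the parameter of the pulse, which preserves $D$,
Eq.(\ref{Bp}) and the sign of $B$. We may therefore compute in the
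parameter of the pulse, with
\begin{equation}\label{B0}
B(0)=\frac{r(0)\,N_0(r(0))}{r'(0)} .
\end{equation}
The values (\ref{J2}) can be built into a pulse directly. The only
thing left to check is the inequality (\ref{J1}).

\section{Apparent Horizons}

An apparent horizon is made up of spheres with $A=0$ and $B>0$. We now
ask which values of $r$ and $Q$ it can have. There are three
cases.\\\\
\textbf{Case (i):} \emph{Let $\Lambda\geq0$ and $k>0$. Every
non-degenerate black hole $(r_1,Q_1)$ with $Q_1>0$ is formed by
collapse of the fluid.}

We start more generally from a cone with $A,B>0$ which ends in an empty
region of charge $Q_0$, where $0\leq Q_0<Q_1$. We assume that it ends
at a radius below $r_1$, and that $N_0>0$ from there up to and
including $r_1$. A short cone in de Sitter space has these properties,
since $\Lambda r_1^2<1$.

Let $\tau$ be large and $\ell=\exp\tau-1$. Choose $0\leq\zeta\leq1$
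with $\zeta=1$ on $[1,\ell-1]$, and take
\begin{equation}\label{p1}
\alpha=\frac{\tau^{-3/2}}{(1+\lambda)^2},\qquad
\beta=\frac{\beta_0}{1+\lambda}.
\end{equation}
The charge then grows logarithmically, a device similar to that used
for scalar fields in \cite{Sch}. We fix $\beta_0$ by $Q(0)=Q_0$ and
$Q(\ell)=Q_1$, so that $\beta_0\leq2(Q_1-Q_0)/\tau$ for large $\tau$.
For the radius we prescribe
\begin{equation}\label{end1}
r(\ell)=r_1,\qquad r'(\ell)=A_1,\qquad
0\leq A_1\leq\frac{\tau^{-3/2}}{1+\ell}.
\end{equation}
Integration gives $0\leq r'\leq\tau^{-3/2}/(1+\lambda)$. Together with
Eq.(\ref{D}), this implies
\begin{equation}
0\leq r_1-r\leq\tau^{-1/2},\qquad
D\leq\frac{4(Q_1-Q_0)^2}{k^2r\,\tau^{1/2}} .
\end{equation}
Thus $r\to r_1$, $D\to0$ and $\Theta\to1$ uniformly as
$\tau\to\infty$. Also
\begin{equation*}
W(r,Q)\geq W(r,Q_1)\geq\frac12W(r_1,Q_1)>0
\end{equation*}
for large $\tau$. Equations (\ref{Bp}) and (\ref{B0}) now give $B(0)>0$
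and $B'>0$. With $A_1=0$, both junction conditions hold and the
statement is proved. With $A_1>0$, the cone ends instead on an
untrapped sphere of radius $r_1$ and charge $Q_1$. We use this variant
next.\\\\
\textbf{Case (ii):} \emph{Let $\Lambda\geq0$, $2\Lambda a^2<1$ and
$k>k_*(a)$. The cold black hole of radius $a$ is formed by collapse of
the fluid. Moreover, let $(r_0,Q_0)$ be any non-degenerate black hole
with $r_0<a$ and $Q_0>0$. The solution can be chosen so that, at an
earlier advanced time, it is isometric to a neighborhood of a piece of
the horizon of $(r_0,Q_0)$.}

The solution consists of three shells. We write $k_*=k_*(a)$ and
$\delta=1-2\Lambda a^2$, and fix $\ell\in(0,1)$ such that
\begin{equation}\label{ell}
(1-\ell)^2>\frac{k_*^2}{k^2}.
\end{equation}
For small $\epsilon>0$, we put
\begin{equation}
a_1=a-\epsilon,\qquad r_1=a_1+\epsilon^2,\qquad Q_1=Q_e(a_1),
\end{equation}
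so that $r_0<a_1<r_1<a-\epsilon\ell$.

The first shell is that of Case (i), with end values $(r_0,Q_0)$ and
$A=0$ on the cone $u=0$. We include a short empty interval after it.
The resulting strip contains a piece of the horizon of $(r_0,Q_0)$. We
now pass to an earlier cone $u=u_1<0$. If $|u_1|$ is small, this cone
has $A,B>0$ and ends in empty space at a radius between $r_0$ and
$r_1$. We also take $|u_1|$ so small that the ingoing light rays
through a part of the horizon piece, traced back to $u=2u_1$, stay in
the strip. This part then lies in the future domain of dependence of
the hypersurface $\Sigma$, which is chosen in $2u_1<u<u_1$. The other
two shells are attached along $u=u_1$.

Since $Q_e$ increases, we have $Q_0<Q_e(r_0)<Q_1<Q_e(r_1)$. Hence
$W(r,Q_0)>0$ on $[r_0,a]$, which gives $N_0>0$ on $(r_0,a]$, and also
$W(r_1,Q_1)>0$. We can therefore attach, as the second shell, the
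pulse of Case (i) with end values $(r_1,Q_1)$ and $A_1>0$. The metric
function $N_1$ of the empty region that follows has $N_1(r_1)>0$. Thus
\begin{equation}\label{N1}
rN_1(r)>\int_{r_1}^rW(s,Q_1)\,ds\geq0\qquad(r_1\leq r\leq a).
\end{equation}
By Eq.(\ref{W}), $W(s,Q_1)=2\delta(s-a_1)/a+O(\epsilon^2)$ on
$[a_1,a]$. It follows that
\begin{equation}\label{N1b}
rN_1(r)\geq\frac{\delta}{a}(1-\ell)^2\epsilon^2-O(\epsilon^3)
\qquad(a-\epsilon\ell\leq r\leq a).
\end{equation}
The error terms here and below do not depend on the first two shells.

For the third shell, we fix $\zeta$ on $[0,\ell]$, with $\ell$ as in
(\ref{ell}), such that $\int_0^\ell\zeta^jd\lambda=1$. We take
\begin{equation}\label{p2}
\alpha=\epsilon,\qquad \beta=q:=Q_e(a)-Q_1,\qquad r(\ell)=a,\qquad
r'(\ell)=0 .
\end{equation}
With $\eta(\lambda)=\int_\lambda^\ell\zeta^jd\lambda$, this gives
\begin{equation}
r'=\epsilon\eta,\qquad 0\leq a-r\leq\epsilon\ell\eta,\qquad
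Q=Q_e(a)-q\eta .
\end{equation}
In particular, $r'(0)=\epsilon$ and $r(0)\geq a-\epsilon\ell$. As
$\ell<1$ and $q/\epsilon\to Q_e'(a)>0$, we have for small $\epsilon$
\begin{equation*}
Q_e(r)\geq Q_e(a)-\epsilon\ell\eta\max_{[a_1,a]}Q_e'\geq Q .
\end{equation*}
Hence $W\geq0$ throughout the pulse. Equation (\ref{Qe}) gives
$q^2=\delta k_*^2\epsilon^2+O(\epsilon^3)$, so that
\begin{equation}\label{D3}
D=\frac{q^2\zeta^j}{k^2r\epsilon}
=\frac{\delta\epsilon}{a}\,\frac{k_*^2}{k^2}\,\zeta^j
\big(1+O(\epsilon)\big).
\end{equation}
The density tends to zero with $\epsilon$, and so $\Theta\to1$
uniformly. Substituting Eqs.(\ref{B0}), (\ref{N1b}) and (\ref{D3}) into
the integral of Eq.(\ref{Bp}), we obtain
\begin{equation}
B(\lambda)\geq B(0)-\int_0^\ell\Theta D\,d\lambda
\geq\frac{\delta\epsilon}{a}\Big[(1-\ell)^2-\frac{k_*^2}{k^2}-o(1)
\Big].
\end{equation}
By (\ref{ell}), this is positive for small $\epsilon$. The cone ends
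with $A=0$, $r=a$ and $Q=Q_e(a)$. Both junction conditions hold, and
the statement follows. As in \cite{KU1}, the earlier apparent horizon
lies inside the final event horizon.\\\\
\textbf{Case (iii):} For $k\leq k_*(a)$, no cold black hole of radius
$a$ is formed. When $\Lambda=0$, this is Reall's theorem \cite{Reall}.
For $\Lambda>0$, we prove a stronger statement which is not restricted
to fluids.

We say that matter has \emph{ratio at most $k$} if, for every future
causal vector $X$, the vector $P^\mu=-T^\mu{}_\nu X^\nu$ is future
causal or zero and
\begin{equation}\label{ratio}
|g(J,X)|\leq k|P| .
\end{equation}
For $k=1$, this is the condition used in \cite{Reall,KM}. Our fluid
satisfies it. Indeed, writing $X=X_0U+X_\perp$ with $X_\perp$
orthogonal to $U$, we find $P=\rho X_0U-pX_\perp$ and
$|P|^2\geq\Theta n^2X_0^2\geq n^2X_0^2$. By the reversed Cauchy-Schwarz
inequality, (\ref{ratio}) implies
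\begin{equation}\label{ratio2}
k\,T(X,Y)\geq|g(J,X)|\,|Y|
\end{equation}
for all future causal $X$ and $Y$. For $0<k<1$, the condition
$k\leq k_*(r)$ is the same as $r\leq r_k$, where
\begin{equation}\label{rk}
r_k=\sqrt{\frac{1-k^2}{(2-k^2)\Lambda}} .
\end{equation}

\emph{Let $\Lambda>0$, and let the matter have ratio at most $k$, with
$0<k<1$. Let ${\cal B}$ be a compact spherically symmetric spacelike
hypersurface with outer boundary $S$. Suppose that ${\cal B}$ is either
a ball with a regular center or a shell with $N\leq0$ on its inner
boundary. If $Lr\geq0>\Lb r$ and $r\leq r_k$ on $S$, then}
\begin{equation}\label{QL}
|Q|<Q_e(r),\qquad M\geq M_e(Q)\qquad\mbox{\emph{on} }S .
\end{equation}

Nothing is assumed about trapped or anti-trapped spheres inside
${\cal B}$. The proof adapts the propagation inequality for $M-|Q|$
found in \cite{KM} at $\Lambda=0$. The new points are the comparison
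function (\ref{Psi}) and the estimate (\ref{key}).

We rescale the null vectors so that $\nu=(L+\Lb)/2$ is the unit normal
of ${\cal B}$ and $(L-\Lb)/2$ is its outward unit tangent. A prime now
denotes the derivative along this tangent. With $A=Lr$ and $b=-\Lb r$,
we have $N=Ab$ and $r'=(A+b)/2$. For general matter, Eqs.(\ref{EM}) and
(\ref{Gcomp}) give
\begin{equation*}
L(rN)=AW-4\pi r^2[\,b\,T(L,L)+A\,T(L,\Lb)\,].
\end{equation*}
The same equation holds with $L\leftrightarrow\Lb$ and
$A\leftrightarrow-b$. Combining the two, and using Eq.(\ref{Max}), we
get
\begin{equation}\label{con}
(rN)'=Wr'-8\pi r^2T(\nu,K),\qquad Q'=-4\pi r^2g(J,\nu),
\end{equation}
where $K=(bL+A\Lb)/2$.

Let $W_\pm=\max(\pm W,0)$, and define
\begin{equation}\label{Psi}
\Psi(r,Q)=\frac1r\int_0^rW_+(s,Q)\,ds,\qquad
\Delta=\frac r2(\Psi-N).
\end{equation}
Consider radii $r\leq r_k$. If $|Q|\geq Q_e(r)$, then $\Psi=0$.
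Otherwise, $|Q|=Q_e(a)$ for a unique $a\in[0,r)$, and then
$\Psi=N_e(r,a)$ and $\Delta=M-M_e(Q)$. In the latter case,
Eq.(\ref{Ne}) gives
\begin{equation*}
\frac{\Psi}{(1-\Lambda a^2)(1-a/r)^2}
=1-\frac{\Lambda(r^2+2ar)}{3(1-\Lambda a^2)}
\geq1-\frac{\Lambda r^2}{1-\Lambda r^2}=k_*(r)^2 .
\end{equation*}
For $Q\neq0$, we also have
\begin{equation*}
\frac12|\partial_Q(r\Psi)|=|Q|\Big(\frac1a-\frac1r\Big)
=\sqrt{1-\Lambda a^2}\,\Big(1-\frac ar\Big).
\end{equation*}
Thus, in both cases,
\begin{equation}\label{key}
\frac12|\partial_Q(r\Psi)|\leq\frac{\sqrt\Psi}{k_*(r)} .
\end{equation}
The function $r\Psi$ is locally Lipschitz, and it is $C^1$ for
$Q\neq0$. Hence $\Delta$ is locally Lipschitz along ${\cal B}$ and,
almost everywhere,
\begin{equation}\label{Dp}
\Delta'=\frac12W_-r'+4\pi r^2T(\nu,K)+\frac12\partial_Q(r\Psi)\,Q' .
\end{equation}
The last term is read as zero where $Q'=0$. The zeros of $Q$ with
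$Q'\neq0$ are isolated and play no role.

Where $b>0$, we can write
\begin{equation*}
K=\tilde K-\frac{\Delta}{rb}\Lb,\qquad
\tilde K=\frac12\Big(bL+\frac\Psi b\Lb\Big).
\end{equation*}
The vector $\tilde K$ is non-zero and future causal, with
$|\tilde K|=\sqrt\Psi$. By (\ref{ratio2}), (\ref{con}) and (\ref{key}),
the modulus of the last term in Eq.(\ref{Dp}) is at most
$4\pi r^2(k/k_*)T(\nu,\tilde K)$. We conclude that, where $b>0$ and
$r\leq r_k$,
\begin{equation}\label{mono}
\Delta'+f\Delta\geq\frac12W_-r'
+4\pi r^2\Big(1-\frac{k}{k_*(r)}\Big)T(\nu,\tilde K),
\end{equation}
with $f=4\pi r\,T(\nu,\Lb)/b\geq0$. The right side is non-negative if
$r'\geq0$.

First, we claim that $\Delta\geq0$ on every sphere of ${\cal B}$ with
$b>0$ and $r\leq r_k$. Suppose that $\Delta=\Delta_0<0$ on such a
sphere, and move inwards. As long as $\Delta<0$, we have
$Ab=N>\Psi\geq0$. So $A$ and $b$ stay positive, $r'>0$ and
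$r\leq r_k$. Then (\ref{mono}) gives $\Delta'\geq0$, and hence
$\Delta\leq\Delta_0$ all the way to the inner end. But $\Delta\to0$ at
a regular center, while $\Delta\geq0$ on a boundary with $N\leq0$. This
proves the claim.

Next, suppose that $|Q|\geq Q_e(r)$ on $S$. Then $\Delta=-rN/2\leq0$
there, and the claim forces $\Delta=0$. On a short interval just inside
$S$, we have $b>0$, $r'>0$ and $r<r_k$, and so $\Delta\geq0$. By
(\ref{mono}), the function $\Delta\exp\int f$ is non-decreasing on this
interval. As it vanishes on $S$, it vanishes identically. Since
$k<k_*(r)$ on the interval, (\ref{mono}) now gives
\begin{equation}
W\geq0,\qquad T(\nu,\tilde K)=0 .
\end{equation}
The second equation says that the vector $P$ belonging to $X=\nu$ is
orthogonal to a non-zero causal vector. Thus $|P|=0$, and (\ref{ratio})
gives $Q'=0$. With $Q$ constant and $r$ smaller than on $S$, we get
$|Q|>Q_e(r)$, i.e., $W<0$. This is a contradiction. Therefore
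$|Q|<Q_e(r)$ on $S$, and $M-M_e(Q)=\Delta\geq0$ there. This completes
the proof of (\ref{QL}).

A section of a cold future horizon has $Lr=0>\Lb r$ and $|Q|=Q_e(a)$.
If $k\leq k_*(a)$, it cannot bound a spacelike ball, and so the black
hole is not formed by collapse. Nor can it be the outer boundary of a
spacelike shell that starts on an earlier apparent horizon. Thus a
black hole which already exists cannot be turned into this cold one
either.

The radius $r_k$ in the statement is optimal. For $a>r_k$, the cold
horizon of Case (ii) violates the first inequality in (\ref{QL}). It
also bounds a spacelike ball, obtained by translating the hypersurface
$u=u_1-s(\lambda)$ in $u$.

\section{Summary and Conclusion}

We have studied the collapse of a charged perfect fluid with a positive
cosmological constant, keeping the pressure gradient and the Lorentz
force. Cases (i)-(iii) decide for each RNdS black hole, with charge of
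the same sign as the fluid, whether it is formed by spherical collapse.
All the non-degenerate ones are formed. A cold one of radius $a$ is
formed if and only if
\begin{equation}\label{final}
k^2>\frac{1-2\Lambda a^2}{1-\Lambda a^2}.
\end{equation}
The threshold is the same for all the equations of state considered.
The reason is that it can be approached with shells of arbitrarily low
density. Below it, or at it, no matter of ratio at most $k$ can produce
the black hole in spherical symmetry.

Condition (\ref{final}) can be read as a comparison of forces. Consider
a particle held at rest just outside a cold horizon. By Eq.(\ref{Ne}),
the outward force on it per unit mass, electric minus gravitational,
tends to
\begin{equation}
\frac{kQ}{a^2}-\frac{d\sqrt{N_e}}{dr}\bigg|_{r\to a^+}
=\frac{k\sqrt{1-\Lambda a^2}-\sqrt{1-2\Lambda a^2}}{a}.
\end{equation}
This is positive exactly when (\ref{final}) holds. The same balance is
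known as the classical limit of the threshold for pair production near
such a horizon \cite{CK}. Our results show that it also governs the
fully nonlinear problem of collapse.

For $\Lambda=0$, condition (\ref{final}) becomes $k>1$. Case (ii) then
extends the dust result of \cite{KM} to fluids with pressure, and
allows an earlier non-degenerate horizon to be prescribed. For
$\Lambda>0$, the situation changes. A fluid with $k=1$ forms every cold
black hole. A fluid with $0<k<1$ forms exactly those with $a>r_k$, or
equivalently
\begin{equation}
\Lambda Q^2>\frac{1-k^2}{(2-k^2)^2}.
\end{equation}
Cold black holes have $\Lambda Q^2<1/4$, and the right side is below
$1/4$ for every such $k$. Hence even an arbitrarily weakly charged
fluid violates the third law, provided that the black hole is close
enough to the ultracold limit.

Our solutions describe the exterior and a neighborhood of the horizons.
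They start with matter that is already close to the event horizon, and
we have not followed them further into the black hole. Case (iii)
concerns finite time and spherical symmetry. It gives no positive lower
bound on the surface gravity, which by Case (i) can be made as small as
one likes for any $k>0$. Whether the threshold $k_*$ persists without
symmetry remains open.

\end{document}
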